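\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Shortest $k$-link paths in Monge graphs by halving a bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chi and Lian recently proved that a minimum-weight $k$-edge path in a
concave Monge graph on $n+1$ vertices can be found deterministically in
$O(n\log(h+2))$ time and $O(n)$ space, where $h=\min\{k-1,n-k\}$. We give
a simpler algorithm with a short proof. It keeps an interval containing an
optimal Lagrange multiplier and shrinks this interval by unconstrained
shortest-path computations on blocks of the graph. It needs no interlacing
theorem and maintains no paths. A small change improves the time to
$O(n+(n-k)\log(h+2))$.
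\end{abstract}

\section{Introduction}

A \emph{concave Monge graph} has vertices $0,\dots,n$ and an edge of real
weight $w(a,b)$ from $a$ to $b$ for all $a<b$, such that
\begin{equation}\label{eq:monge}
 w(a,b)+w(a',b')\le w(a,b')+w(a',b)\qquad(a\le a'<b\le b').
\end{equation}
(The cases $a=a'$ and $b=b'$ hold trivially.) Weight queries, exact
arithmetic operations and comparisons take constant time.

\begin{theorem}[Chi and Lian \cite{CL}]\label{thm:main}
Let $1\le k\le n$ and $h=\min\{k-1,n-k\}$. A minimum-weight path from $0$
to $n$ with exactly $k$ edges, and its weight, can be found
deterministically in $O(n\log(h+2))$ time and $O(n)$ space.
\end{theorem}

\paragraph{Previous work.}
Without the constraint on the number of edges, $O(n)$ time
suffices~\cite{Wilber,GP}. With it, dynamic programming and matrix
searching take $O(nk)$ time~\cite{SMAWK}. Bein, Larmore and
Park~\cite{BLP} obtained a weakly polynomial bound by searching for a
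Lagrange multiplier. Aggarwal, Schieber and Tokuyama~\cite{AST} obtained
$O(n\sqrt{k\log n}+n\log n)$ and asked for $n(\log n)^{O(1)}$.
Schieber~\cite{Schieber} obtained $n2^{O(\sqrt{\log k\log\log n})}$ for
$k=\Omega(\log n)$, and Wan~\cite{Wan} gave a linear-space algorithm that
is fast when $k$ is near $n$. Theorem~\ref{thm:main} is the best previous
bound, and the proof in~\cite{CL} is the only one we know.

\paragraph{What is new.}
We prove Theorem~\ref{thm:main} in full by a different algorithm. Add a
charge $\lambda$ to every edge, and let $e(\lambda)$ be the number of
edges of a shortest path. We need the charge at which this step function
passes $k$. Suppose we know an interval of charges on which $e$ is within
$g$ of $k$. Cut the graph into about $g/4$ equal blocks. The sum $E$ of
their step functions is within $g/4$ of $e$, so it has only $O(g)$ steps
in the interval. The classical method of Eisner and Severance~\cite{ES}
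finds all of them with $O(g)$ shortest-path computations, each on a block
of length $O(n/g)$. From $E$ we read off an interval on which $e$ is
within $g/2$ of $k$, and we repeat.

Two ideas here come from Chi and Lian: cutting into equal blocks, and the
fact that a cut changes the edge count by at most one. We prove the latter
in Lemma~\ref{lem:cut}. Their algorithm solves the problem exactly on a
hierarchy of partitions, repairing optimal paths one edge at a time after
each merge. This requires an uncrossing lemma, an interlacing theorem for
optimal paths, a dynamic program over interlacing layers, and an invariant
for heap-driven insertions and deletions
\cite[Lemmas 4.3--4.5 and 4.7, Theorem 4.1]{CL}. The recursion in
Lemma~\ref{lem:trace} replaces all of this. Their proof also imports three
structural lemmas from \cite{BLP,Wan}. We derive all the structure we need
from one exchange of two edges, and quote only classical subroutines.

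Sections~\ref{sec:counts}--\ref{sec:end} contain the whole proof.
Section~\ref{sec:extra} adds a new bound for $k$ near $n$.

\section{Charges and edge counts}\label{sec:counts}

An interval of vertices $I=[u,t]$, with $u<t$, has \emph{length} $m=t-u$.
A path \emph{across} $I$ goes from $u$ to $t$. For a path $P$ with $|P|$
edges and weight $w(P)$, put $w_\lambda(P)=w(P)+\lambda|P|$. Call $P$
\emph{$\lambda$-shortest} if it minimizes $w_\lambda$ among the paths with
its endpoints. Subpaths of $\lambda$-shortest paths are
$\lambda$-shortest.

Let $F_I(r)$ be the least weight of an $r$-edge path across $I$. The
\emph{savings} of $I$ are the numbers $s_I(r)=F_I(r)-F_I(r+1)$ for
$1\le r<m$. We omit the subscript when $I=[0,n]$. Besides sorting, merging
and linear-time selection~\cite{BFPRT}, we use two classical algorithms.

\begin{itemize}
\item[(A)] A $\lambda$-shortest path across $I$ can be found in $O(m)$
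time and space, using only additions and comparisons of
weights~\cite{Wilber,GP}. (The weights $w+\lambda$ still
satisfy~\eqref{eq:monge}.)
\item[(B)] The values $F_I(1),F_I(2),\dots$ can be generated in this order
in $O(m)$ time each and $O(m)$ space in all~\cite{SMAWK,GP}. This is the
dynamic program
$F_{[u,y]}(r+1)=\min_{u+r\le x<y}\bigl(F_{[u,x]}(r)+w(x,y)\bigr)$,
run one $r$ at a time.
\end{itemize}

The following exchange is standard \cite{BLP,AST}; our formulation follows
\cite{Wan}.

\begin{lemma}[Exchange]\label{lem:swap}
Let $P=(x_0,\dots,x_p)$ and $Q=(y_0,\dots,y_q)$ be paths with $p\ge1$,
$x_0=y_0$ and $y_q\le x_p$, and let $0\le j\le q-p$. In $O(q)$ time we can
form paths $P'$ and $Q'$, with the endpoints of $P$ and $Q$ respectively,
such that
\[
 |P'|=p+j,\qquad |Q'|=q-j,\qquad w(P')+w(Q')\le w(P)+w(Q).
\]
If $P$ and $Q$ are $\lambda$-shortest, then so are $P'$ and $Q'$.
\end{lemma}

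\begin{proof}
Let $i\ge1$ be least with $y_{i+j}\le x_i$; the index $i=p$ qualifies.
Then $x_{i-1}\le y_{i+j-1}<y_{i+j}\le x_i$, where the first inequality
follows from minimality if $i>1$ and from $x_0=y_0$ if $i=1$. Take
\[
 P'=(y_0,\dots,y_{i+j-1},x_i,\dots,x_p),\qquad
 Q'=(x_0,\dots,x_{i-1},y_{i+j},\dots,y_q).
\]
Only two edges have changed, and \eqref{eq:monge} gives the inequality.
The total number of edges is the same, so the inequality also holds for
$w_\lambda$. This gives the last claim.
\end{proof}

Applied with $j=1$ to optimal paths across $I$ with $r-1$ and $r+1$ edges,
the lemma gives $2F_I(r)\le F_I(r-1)+F_I(r+1)$. So
$s_I(1)\ge s_I(2)\ge\cdots$.

Call $\lambda$ \emph{generic} if it is not a saving of any interval. This
excludes finitely many values. Going from $r$ to $r+1$ changes
$F_I(r)+\lambda r$ by $\lambda-s_I(r)$. Hence, for generic $\lambda$, all
$\lambda$-shortest paths across $I$ have the same number of edges, namely
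\begin{equation}\label{eq:count}
 e_I(\lambda)=1+\#\{r: s_I(r)>\lambda\}.
\end{equation}
This is a nonincreasing step function. We write $e_I(\lambda^-)$ and
$e_I(\lambda^+)$ for its one-sided limits.

For any $\lambda$ and either sign, (A) can be made to return a
$\lambda$-shortest path with $e_I(\lambda^\pm)$ edges. To do so, run it
with charge $\lambda\pm\varepsilon$, storing each number $x+y\varepsilon$
as a pair $(x,y)$ and comparing lexicographically. This reproduces the run
for every sufficiently small real $\varepsilon>0$. So the output has the
stated number of edges, and it is $\lambda$-shortest by continuity.

A set of interior vertices, called \emph{cuts}, divides $[0,n]$ into
consecutive intervals, called \emph{blocks}. Put
$E(\lambda)=\sum_I e_I(\lambda)$, summed over the blocks. An edge $(x,y)$,
and any path containing it, \emph{skips} the vertices strictly between $x$
and $y$.

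\begin{lemma}[Cutting]\label{lem:cut}
Let $\lambda$ be generic.
\begin{itemize}
\item[(a)] If $J\subseteq I$, then $e_J(\lambda)\le e_I(\lambda)$.
\item[(b)] If there are $c$ cuts, then $|E(\lambda)-e(\lambda)|\le c$.
More generally, this holds whenever some $\lambda$-shortest path across
$[0,n]$ skips at most $c$ cuts.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $I$ and $J$ share their left endpoint. If
$e_J(\lambda)>e_I(\lambda)$, then Lemma~\ref{lem:swap} with $j=1$ gives a
$\lambda$-shortest path across $I$ with $e_I(\lambda)+1$ edges, which is
impossible. A shared right endpoint is symmetric, since reversing the
graph preserves~\eqref{eq:monge}. In general, move one endpoint at a time.

(b) Let $P$ be such a path, and let $I=[u,t]$ be a block. The edges of $P$
inside $I$, if any, form a subpath across a subinterval of $I$. The edges
$(x,y)$ of $P$ that overlap $I$, meaning $x<t$ and $y>u$, form a subpath
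across an interval containing $I$. By (a),
\[
 \#\{\text{edges of $P$ inside $I$}\}\ \le\ e_I(\lambda)\ \le\
 \#\{\text{edges of $P$ overlapping $I$}\}.
\]
An edge that skips $j$ cuts overlaps $1+j$ blocks and lies inside
$\max\{0,1-j\}$ blocks. Summing over the blocks therefore gives
$|P|-c\le E(\lambda)\le|P|+c$.
\end{proof}

\section{Halving a bracket}\label{sec:halve}

The next lemma is the method of Eisner and Severance~\cite{ES}. It is also
used for penalized segmentation in~\cite{HEF}.

\begin{lemma}[Tracing]\label{lem:trace}
Let $I$ have length $m$, let $\alpha<\beta$, and put
$d_I=e_I(\alpha^+)-e_I(\beta^-)$. The step function $e_I$ on
$(\alpha,\beta)$, which has at most $d_I$ jumps, can be computed in
$O((d_I+1)m)$ time and $O(m)$ space.
\end{lemma}

\begin{proof}
Each path $P$ defines a line $\lambda\mapsto w_\lambda(P)$ of slope $|P|$.
So a path that is shortest at two charges is shortest between them.

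Compute an $\alpha$-shortest path $P$ with $e_I(\alpha^+)$ edges and a
$\beta$-shortest path $Q$ with $e_I(\beta^-)$ edges. If $|P|=|Q|$, then
$e_I$ is constant on $(\alpha,\beta)$. Otherwise $|P|>|Q|$, and we apply
the following recursive step.

The lines of $P$ and $Q$ cross at some $\mu\in[\alpha,\beta]$. Compute a
$\mu$-shortest path $R$. If $w_\mu(R)=w_\mu(P)$, then $P$ is shortest on
$[\alpha,\mu]$ and $Q$ is shortest on $[\mu,\beta]$, which determines
$e_I$. Otherwise $R$ beats $P$ at $\mu$ but not at $\alpha$, and it beats
$Q$ at $\mu$ but not at $\beta$. Hence $|P|>|R|>|Q|$. Recurse on
$[\alpha,\mu]$ with $P,R$ and on $[\mu,\beta]$ with $R,Q$.

Each branching splits $|P|-|Q|$ into two positive integers. So the
recursion has at most $d_I$ leaves and fewer than $2d_I$ calls to (A). We
keep only the weight and edge count of each path, and $d_I<m$, so the
space is $O(m)$.
\end{proof}

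From now on assume $1<k<n$, since otherwise the $k$-edge path is unique
and the problem takes $O(n)$ time. Thus $2\le 2h<n$. Put
$\lambda^*=s(k)$ and $\kappa=k+\frac12$. By~\eqref{eq:count}, for generic
$\lambda$,
\begin{equation}\label{eq:side}
 e(\lambda)>\kappa\ \Longrightarrow\ \lambda<\lambda^*,\qquad\qquad
 e(\lambda)<\kappa\ \Longrightarrow\ \lambda>\lambda^*.
\end{equation}
For an integer $g\ge0$, a \emph{$g$-bracket} is a real interval
$[\alpha,\beta]$ containing $\lambda^*$ such that
\[
 |e(\lambda)-\kappa|<g\qquad\text{for all generic }\lambda\in(\alpha,\beta).
\]
The only $0$-bracket is the single point $\lambda^*$.

\begin{lemma}[Halving]\label{lem:halve}
From a $g$-bracket with $1\le g\le n$, we can compute a
$2\lfloor g/4\rfloor$-bracket inside it in $O(n+g\log g)$ time and $O(n)$
space.
\end{lemma}

\begin{proof}
Let $[\alpha,\beta]$ be the bracket. If $\alpha=\beta$, return it.
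Otherwise put $c=\lfloor g/4\rfloor$, and make $c$ cuts so that the $c+1$
block lengths differ by at most one. By Lemma~\ref{lem:cut}(b),
$|E-\kappa|<g+c$ at all generic charges in $(\alpha,\beta)$. Therefore
\begin{equation}\label{eq:drop}
 \sum_I d_I=E(\alpha^+)-E(\beta^-)<2(g+c)<10(c+1).
\end{equation}
Each block has length $O(n/(c+1))$, so applying Lemma~\ref{lem:trace} to
all blocks takes $O(n)$ time and space. Sorting their $O(g)$ jumps gives
the whole function $E$ on $(\alpha,\beta)$.

Since $E-\kappa$ is never an integer, each generic
$\lambda\in(\alpha,\beta)$ is of one of three kinds. By
Lemma~\ref{lem:cut}(b) and~\eqref{eq:side},
\begin{align*}
 E(\lambda)>\kappa+c\ &\Longrightarrow\ \lambda<\lambda^*,\\
 E(\lambda)<\kappa-c\ &\Longrightarrow\ \lambda>\lambda^*,\\
 |E(\lambda)-\kappa|<c\ &\Longrightarrow\ |e(\lambda)-\kappa|<2c.
\end{align*}
Raise $\alpha$ to the supremum of the charges of the first kind, if there
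are any. Lower $\beta$ to the infimum of those of the second kind, if
there are any. The new interval contains $\lambda^*$, and every generic
charge in its interior is of the third kind. So it is a $2c$-bracket.
\end{proof}

\section{The first bracket and the last step}\label{sec:end}

The interval $[s(n-1),s(1)]$ is an $n$-bracket. Its endpoints are found in
$O(n)$ time by trying each single vertex to skip or to visit. This start
is enough for the bound $O(n\log n)$. The next lemma serves only to
replace $\log n$ by $\log(h+2)$.

\begin{lemma}[Starting]\label{lem:start}
A $2h$-bracket can be found in $O(n+h\log h)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}
Throughout, $\lambda$ is generic.

\emph{Case $k\le2h$.} Cut $[0,n]$ into $h$ blocks whose lengths differ by
at most one. Together they have $n-h\ge k$ savings, counted with
multiplicity. Let $\alpha$ be the $k$th largest, and let
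$\beta=s(1)\ge\lambda^*$. By (B), each block can generate its savings in
nonincreasing order, in $O(n/h)$ time each. Merging these $h$ lists with a
heap up to the $k$th element generates at most $h+k\le3h$ savings, so it
finds $\alpha$ within the stated bounds.

Let $N$ be the number of block savings above $\lambda$. Then
$E(\lambda)=h+N$ by~\eqref{eq:count}, and Lemma~\ref{lem:cut}(b) with
$c=h-1$ gives
\[
 N+1\le e(\lambda)\le N+2h-1 .
\]
For $\lambda<\alpha$ we have $N\ge k$, so $e(\lambda)>\kappa$. Hence
$\alpha\le\lambda^*$ by~\eqref{eq:side}. For $\lambda>\alpha$ we have
$N<k$, so $k-2h\le0<e(\lambda)<k+2h$. Thus $[\alpha,\beta]$ is a
$2h$-bracket.

\emph{Case $k>2h$.} Since $k\le2(k-1)$, we must have $h=n-k$, and so
$n>3h$. For $0<v<n$, let
\[
 \sigma_v=w(v-1,v+1)-w(v-1,v)-w(v,v+1)
\]
be the only saving of $[v-1,v+1]$. Let $\alpha$ be the smallest of these
numbers and $\beta$ the $3h$th smallest. Selection finds both in $O(n)$
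time.

Call $v$ \emph{cheap} if $\sigma_v<\lambda$, that is, if
$e_{[v-1,v+1]}(\lambda)=1$. Let $T$ be the number of cheap vertices. A
$\lambda$-shortest path across $[0,n]$ skips $n-e(\lambda)$ vertices. Each
of them is cheap, by Lemma~\ref{lem:cut}(a) applied to the edge that skips
it. Also, for each cheap $v$ the path skips at least one of $v-1,v,v+1$,
because $(v-1,v,v+1)$ is not $\lambda$-shortest. Hence
\[
 T/3\le n-e(\lambda)\le T .
\]
For $\lambda<\alpha$ we have $T=0$, so $e(\lambda)=n>\kappa$. For
$\lambda>\beta$ we have $T\ge3h$, so $e(\lambda)\le k$. Hence
$\alpha\le\lambda^*\le\beta$ by~\eqref{eq:side}. In between we have
$T<3h$, so $k-2h<e(\lambda)\le k+h$. Thus $[\alpha,\beta]$ is a
$2h$-bracket.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm has three steps.
\begin{enumerate}
\item Set $g=2h$ and compute a $g$-bracket by Lemma~\ref{lem:start}.
\item While $g>0$, shrink the bracket by Lemma~\ref{lem:halve} and replace
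$g$ by $2\lfloor g/4\rfloor$. The bracket ends as the point $\lambda^*$.
\item By (A), compute $\lambda^*$-shortest paths $P$ and $Q$ across
$[0,n]$ with $e((\lambda^*)^+)$ and $e((\lambda^*)^-)$ edges. By
\eqref{eq:count}, $|P|\le k<|Q|$. Apply Lemma~\ref{lem:swap} with
$j=k-|P|$, and return $P'$ and $w(P')$.
\end{enumerate}
The path $P'$ is $\lambda^*$-shortest and has $k$ edges. All $k$-edge
paths pay the same total charge, so $P'$ has minimum weight among them.

Each round at least halves $g$. So there are $O(\log(h+2))$ rounds, and
the values of $g$ sum to at most $4h$. The total time is
$O((n+h)\log(h+2))=O(n\log(h+2))$. Only $\alpha$, $\beta$ and $g$ pass
from one round to the next, so the space is $O(n)$.
\end{proof}

\section{A sharper bound for $k$ near $n$}\label{sec:extra}

The following bound is never worse than Theorem~\ref{thm:main}, and it is
linear whenever $n-k=O(n/\log n)$.

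\begin{proposition}
The time in Theorem~\ref{thm:main} can be reduced to
$O(n+(n-k)\log(h+2))$.
\end{proposition}

\begin{proof}
If $k\le2h$, then $n\le3(n-k)$ and there is nothing to prove. Otherwise
$h=n-k$. Take $\beta$ from the second case of Lemma~\ref{lem:start}, and
list the set $Z=\{v:\sigma_v<\beta\}$ once, in vertex order. Then
$|Z|<3h$. As shown there, at every generic charge in the first bracket a
shortest path across $[0,n]$ skips only vertices of $Z$.

Now change the cuts in Lemma~\ref{lem:halve}. Cut at every interior vertex
outside $Z$. Also cut at $\min\{c,|Z|\}$ members of $Z$, spaced evenly in
the list so that each remaining run has at most $|Z|/(c+1)$ members. By
the general form of Lemma~\ref{lem:cut}(b), we still have $|E-e|\le c$ on
the bracket. So \eqref{eq:drop} and the shrinking rule remain valid.

Blocks of length one contribute the constant $1$ to $E$, and their number
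is $n$ minus the total length of the other blocks. The other blocks have
all their interior vertices in $Z$. They have length $O(h/(c+1))$ each and
$O(h)$ in total, and they can be listed from $Z$ in $O(h)$ time.
By~\eqref{eq:drop}, tracing them takes $O(h)$ time. A round therefore
costs $O(h+g\log g)$, and all rounds together cost $O(h\log(h+2))$. Steps
1 and 3 cost $O(n+h\log h)$.
\end{proof}

\end{document}
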